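\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}
\title[Ergodic measures and fibers in minimal systems]{A short proof of the sequence entropy bound for ergodic measures in minimal group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang and Xu proved that every minimal action of an infinite countable group $G$ on a compact metric space $X$ satisfies
$h^*_{top}(X,G)\ge\log\sum_{\mu\in\mathcal M^e(X,G)}e^{h^*_\mu(X,G)}$, where $h^*$ denotes the supremum of sequence entropy. We give a short proof by placing $\log K$ between the two sides, where $K$ is the cardinality of almost every fiber over the maximal equicontinuous factor. In particular, their bound $\log K\le h^*_{top}(X,G)$ for abelian groups holds for every minimal system with an invariant measure. The same argument confirms a conjecture of Huang, Lian, Shao and Ye on minimal systems without essential $k$-IT-tuples.
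\end{abstract}

\maketitle

\section{Introduction}
In what follows $G$ is an infinite countable discrete group, and a \textbf{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $X$. All measures are Borel probability measures, and $\mathcal M^e(X,G)$ is the set of ergodic invariant ones. For a minimal system, $\pi:X\to Y$ denotes the map onto the maximal equicontinuous factor and $\nu$ the unique invariant measure of $Y$.

Sequence entropy is due to Kushnirenko \cite{Ku} for measures and to Goodman \cite{Go} in the topological setting. We write $h^*_\mu(X,G)$ and $h^*_{top}(X,G)$ for the suprema over all sequences in $G$. For minimal systems, a bound on $h^*_{top}$ restricts the fibers of $\pi$. For $\mathbb Z$-actions, $\pi$ is almost one to one if $h^*_{top}=0$ \cite{HLSY}, and almost every fiber has at most $e^{h^*_{top}}$ points \cite{Q}. Liu, Wang and Xu \cite[Theorem 1.1]{LWX} extended the latter result to abelian groups. We prove it assuming only an invariant measure, which always exists when $G$ is abelian or, more generally, amenable.

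\begin{thm}\label{thm-fiber}
Let $(X,G)$ be a minimal $G$-system with an invariant measure. There is $K\in\mathbb N\cup\{\infty\}$ such that $|\pi^{-1}(y)|=K$ for $\nu$-a.e. $y\in Y$, and
$$\log K\le h^*_{top}(X,G).$$
\end{thm}

The main theorem of \cite{LWX} concerns arbitrary groups and is proved there by a separate argument. It is inequality \eqref{eq-main} below, which we deduce from Theorem \ref{thm-fiber} by counting points in a fiber. A sum over $\mathcal M^e(X,G)$ means the supremum of its finite subsums, and $\log0=-\infty$.

\begin{thm}\label{thm-main}
Every minimal $G$-system $(X,G)$ satisfies
\begin{equation}\label{eq-main}
h^*_{top}(X,G)\ge\log\sum_{\mu\in\mathcal M^e(X,G)}e^{h^*_\mu(X,G)}.
\end{equation}
More precisely, if there is an invariant measure, then the sum is at most the number $K$ of Theorem \ref{thm-fiber}.
\end{thm}

\begin{rem}
Theorem \ref{thm-fiber} fails without an invariant measure: there is a minimal action on the circle with $h^*_{top}=0$ for which $Y$ is a point \cite[Remark 1.3]{LWX}. For systems without an invariant measure the sum in \eqref{eq-main} is empty.
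\end{rem}

The proof of \eqref{eq-main} in \cite{LWX} computes $h^*_\mu$ from the Kronecker factor using minimal idempotents of $\beta G$, locates the invariant sets of product measures using Hilbert--Schmidt operators, and then estimates the ergodic components of these products. Two later papers are close to ours. Liu \cite{L} sharpened \eqref{eq-main} for amenable groups, using joinings over the Kronecker factors. Liu, Xu and Zhang \cite{LXZ} used hyperspace dynamics to find independence in almost every fiber of $\pi$, for systems that are incontractible, or are local Bronstein and have an invariant measure. The present proof needs none of these tools and none of the additional hypotheses. Its background is limited to the standard facts recalled in Section \ref{s-pre}.

Like \cite{L,LXZ}, we obtain infinite independence sets. Following Kerr and Li \cite{KL}, a set $J\subset G$ is an \textbf{independence set} for $(V_1,\dots,V_k)$ if $\bigcap_{g\in F}g^{-1}V_{\sigma(g)}\ne\emptyset$ for all finite $F\subset J$ and $\sigma:F\to\{1,\dots,k\}$. An \textbf{essential $k$-IT-tuple} is a tuple of $k$ distinct points such that every tuple of neighborhoods of them has an infinite independence set.

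\begin{cor}\label{cor-it}
Let $(X,G)$ be a minimal $G$-system with an invariant measure and no essential $k$-IT-tuple, where $k\ge2$. Then $K\le k-1$, there are at most $k-1$ ergodic measures, and $\pi$ is almost finite to one, that is, the fibers over some residual subset of $Y$ have the same finite cardinality.
\end{cor}

For amenable $G$ the last assertion is Conjecture 1 of Huang, Lian, Shao and Ye \cite{HLSY2}. The case $k=2$ of the corollary is known from \cite{Gl,FGJO}, the local Bronstein case from \cite{LXZ}, and the bound on the number of ergodic measures for amenable $G$ from \cite{L}. We have not found the general case in the literature.

The ingredients have the following sources. Lemmas \ref{lem-sec} and \ref{lem-mc} are McMahon's argument \cite{Mc} from the theory of weak disjointness; see also \cite[Chapter 9]{A} and \cite{D}. Lemma \ref{lem-box} applies that argument to each coordinate of $X^n$ in turn. It takes the place of the theorem of Auslander \cite{A2} on regionally proximal tuples, which is used in \cite{LWX,LXZ} and requires a Bronstein-type condition. Splitting finitely many open sets by one group element at a time is also the scheme of \cite[Proposition 3.1]{LWX}. The idea of keeping an intersection of translates of positive Haar measure comes from Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO}, and is used for tuples in \cite{HLSY2}. Lemma \ref{lem-ent} is a form of the easy half of the known formula for $h^*_\mu$ \cite{HMY,LWX}, and counts of mutually singular measures along fibers occur in \cite{LWX,L}. Our contribution is to combine these into a direct proof. All the lemmas are proved below.

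Section \ref{s-pre} contains the background and McMahon's lemma. Theorem \ref{thm-fiber}, Theorem \ref{thm-main} and Corollary \ref{cor-it} are proved in Sections \ref{s-fiber}, \ref{s-main} and \ref{s-it}, respectively.

\section{Preliminary}\label{s-pre}
From now on $(X,G)$ is a minimal $G$-system. The group acts diagonally on products.

\subsection{The maximal equicontinuous factor}
The following facts are standard; see \cite{A}. Every factor map from $X$ onto an equicontinuous system is constant on the fibers of $\pi$. The space $Y$ has a compatible invariant metric, which we fix. The closure $\Gamma$ of the image of $G$ in the isometry group of $Y$ is a compact metrizable group acting transitively on $Y$. Its Haar measure $m$ is invariant under left and right translations, and
\begin{equation}\label{eq-haar}
\nu(E)=m(\{t\in\Gamma:ty\in E\})\quad\text{for every $y\in Y$ and Borel set $E\subset Y$.}
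\end{equation}
Being the only invariant measure on $Y$, the measure $\nu$ is ergodic.

The map $\pi$ is \textbf{semi-open}: $\Int\pi(U)\ne\emptyset$ for every nonempty open $U\subset X$. Indeed, take a compact $C\subset U$ with nonempty interior. Finitely many translates of $C$ cover $X$. So finitely many translates of the closed set $\pi(C)$ cover $Y$, and $\pi(C)$ cannot be nowhere dense.

\subsection{Invariant measures}
An invariant measure $\mu$ on $X$ has full support, by minimality, and projects to $\nu$. Hence it has a disintegration $\mu=\int_Y\mu_y\,d\nu(y)$ with $\mu_y(\pi^{-1}(y))=1$ for $\nu$-a.e. $y$. Distinct ergodic measures are mutually singular.

\subsection{Sequence entropy}
For a finite open cover $\mathcal U$, let $N(\mathcal U)$ be the least cardinality of a subcover. For a finite Borel partition $\alpha$, let $H_\mu(\alpha)=\sum_{A\in\alpha}\eta(\mu(A))$, where $\eta(s)=-s\log s$ and $\eta(0)=0$. With $(g_j)$ ranging over all sequences in $G$, put
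\begin{align*}
h^*_{top}(X,G)&=\sup_{\mathcal U}\sup_{(g_j)}\limsup_{n\to\infty}\frac1n\log N\Big(\bigvee_{j=1}^ng_j^{-1}\mathcal U\Big),\\
h^*_\mu(G,\alpha)&=\sup_{(g_j)}\limsup_{n\to\infty}\frac1nH_\mu\Big(\bigvee_{j=1}^ng_j^{-1}\alpha\Big),
\end{align*}
and $h^*_\mu(X,G)=\sup_\alpha h^*_\mu(G,\alpha)$. Allowing partitions in the $\mu$-completion of the Borel $\sigma$-algebra gives the same value.

\subsection{Sections of closed sets}
For $R\subset P\times Z$ and $p\in P$, write $R_p=\{z\in Z:(p,z)\in R\}$.

\begin{lem}\label{lem-sec}
Let $P,Z$ be compact metric spaces, $\lambda$ a measure on $Z$, and $R\subset P\times Z$ a closed set. Then $p\mapsto\lambda(R_p)$ is upper semicontinuous. If this function is constant, then $\lambda(R_{p_n}\triangle R_p)\to0$ whenever $p_n\to p$.
\end{lem}
\begin{proof}
Let $p_n\to p$. Since $R$ is closed, a point outside $R_p$ lies outside $R_{p_n}$ for all large $n$. So $\lambda(R_{p_n}\setminus R_p)\to0$ by dominated convergence, which gives upper semicontinuity. If the sections have equal measure, then $\lambda(R_{p_n}\triangle R_p)=2\lambda(R_{p_n}\setminus R_p)$.
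\end{proof}

\begin{lem}[McMahon]\label{lem-mc}
Let $(Z,G)$ be a $G$-system with an invariant measure $\lambda$ of full support, and let $R\subset X\times Z$ be closed and invariant. If $W\subset Z$ is open, $W\subset R_x$ and $\pi(x')=\pi(x)$, then $W\subset R_{x'}$.
\end{lem}
\begin{proof}
Since $R_{gx}=gR_x$, the sets $\{x:\lambda(R_x)\ge c\}$ are invariant, and they are closed by Lemma \ref{lem-sec}. By minimality $\lambda(R_x)$ is constant. By Lemma \ref{lem-sec} again,
$$\rho(x,x')=\lambda(R_x\triangle R_{x'})$$
is a continuous invariant pseudometric on $X$. Its metric quotient is a factor of $X$ on which $G$ acts isometrically. Thus $\pi(x')=\pi(x)$ implies $\rho(x,x')=0$. The open set $W\setminus R_{x'}$ then has measure zero, so it is empty.
\end{proof}

\section{Proof of Theorem \ref{thm-fiber}}\label{s-fiber}
In this section $(X,G)$ has an invariant measure $\mu$. We first show that the closure of the orbit of an open box contains products of entire fibers.

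\begin{lem}\label{lem-box}
Let $U_1,\dots,U_n\subset X$ be open, $y_i\in\Int\pi(U_i)$ for $1\le i\le n$, and $t\in\Gamma$. Then
$$\pi^{-1}(ty_1)\times\cdots\times\pi^{-1}(ty_n)\subset R:=\overline{\bigcup_{g\in G}g(U_1\times\cdots\times U_n)}.$$
\end{lem}
\begin{proof}
The set $R$ is closed and invariant. Suppose it contains an open box $W_1\times\cdots\times W_n$. Apply Lemma \ref{lem-mc} to the $i$-th coordinate, with $Z=X^{n-1}$, $\lambda=\mu^{n-1}$ and $W=\prod_{j\ne i}W_j$. It shows that the box stays in $R$ when $W_i$ is replaced by $\pi^{-1}(\pi(W_i))$, and hence when $W_i$ is replaced by the open set $\pi^{-1}(\Int\pi(W_i))$. Doing this for $i=1,\dots,n$ in turn, starting from $U_1\times\cdots\times U_n$, gives
$$\prod_{i=1}^n\pi^{-1}(\Int\pi(U_i))\subset R.$$
Choose $g\in G$ so close to $t$ that $g^{-1}ty_i\in\Int\pi(U_i)$ for all $i$. Then $\prod_i\pi^{-1}(ty_i)\subset gR=R$.
\end{proof}

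The image under $\pi$ of an open set is $\sigma$-compact, hence Borel.

\begin{prop}\label{prop-ind}
Let $V_1,\dots,V_k\subset X$ be open sets with $\nu\big(\bigcap_{j=1}^k\pi(V_j)\big)>0$. There is a sequence $g_1,g_2,\dots$ in $G$ such that
\begin{equation}\label{eq-ind}
g_1^{-1}V_{\sigma(1)}\cap\cdots\cap g_n^{-1}V_{\sigma(n)}\ne\emptyset
\quad\text{for all $n$ and $\sigma\in\{1,\dots,k\}^n$.}
\end{equation}
\end{prop}
\begin{proof}
Fix a compact set $E\subset\bigcap_j\pi(V_j)$ with $\nu(E)>0$. For a finite tuple $\mathbf y=(y_i)_{i\in I}$ of points of $Y$, put
$$\phi(\mathbf y)=m(\{t\in\Gamma:ty_i\in E\text{ for all }i\in I\}).$$
Repeating entries of $\mathbf y$ does not change $\phi(\mathbf y)$. By right invariance of $m$, we have $\phi(t\mathbf y)=\phi(\mathbf y)$ for $t\in\Gamma$. Moreover $\phi$ is continuous on $Y^I$. Indeed, the sections $S_y$ of the closed set $S=\{(y,t):ty\in E\}$ all have measure $\nu(E)$ by \eqref{eq-haar}, so Lemma \ref{lem-sec} applies, and $|\phi(\mathbf y)-\phi(\mathbf y')|\le\sum_im(S_{y_i}\triangle S_{y'_i})$.

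Call a finite family $(U_i)_{i\in I}$ of open subsets of $X$ \textbf{good} if $\phi(\pi\mathbf x)>0$ for some $\mathbf x\in\prod_iU_i$, where $\pi$ acts coordinatewise.

\begin{cl}\label{cl-split}
If $(U_i)_{i\in I}$ is good, then so is $(U_i\cap g^{-1}V_j)_{i\in I,\,1\le j\le k}$ for some $g\in G$.
\end{cl}
\begin{proof}[Proof of Claim \ref{cl-split}]
By continuity, $\phi\circ\pi$ is positive on a nonempty open box inside $\prod_iU_i$. As $\pi$ is semi-open, we can therefore choose $y_i\in\Int\pi(U_i)$ with $\phi(\mathbf y)>0$. In particular, some $t\in\Gamma$ satisfies $ty_i\in E$ for all $i$. By the choice of $E$, there are points
$$v_{ij}\in V_j\cap\pi^{-1}(ty_i)\qquad(i\in I,\ 1\le j\le k).$$
The tuple $\mathbf v=(v_{ij})$ has $\phi(\pi\mathbf v)=\phi(t\mathbf y)=\phi(\mathbf y)>0$. So it belongs to the open set
$$O=\Big\{\mathbf z\in\prod_{i,j}V_j:\phi(\pi\mathbf z)>0\Big\}.$$
By Lemma \ref{lem-box}, with each pair $(U_i,y_i)$ repeated $k$ times, $\mathbf v$ lies in the closure of $\bigcup_{g\in G}g\prod_{i,j}U_i$. Hence $g\mathbf x\in O$ for some $g\in G$ and $\mathbf x\in\prod_{i,j}U_i$. Then $x_{ij}\in U_i\cap g^{-1}V_j$ and $\phi(\pi\mathbf x)=\phi(\pi g\mathbf x)>0$.
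\end{proof}

The family consisting of $X$ alone is good, since $\nu(E)>0$. Applying the claim repeatedly gives $g_1,g_2,\dots$ such that, for each $n$, the sets in \eqref{eq-ind} form a good family. In particular they are nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fiber}]
For $k\in\mathbb N$ we have
\begin{equation}\label{eq-union}
\{y\in Y:|\pi^{-1}(y)|\ge k\}=\bigcup_{(V_1,\dots,V_k)}\ \bigcap_{j=1}^k\pi(V_j),
\end{equation}
where $V_1,\dots,V_k$ range over the members of a countable base of $X$ and have pairwise disjoint closures. Thus the invariant function $y\mapsto|\pi^{-1}(y)|$ is Borel. By ergodicity it equals a constant $K\in\mathbb N\cup\{\infty\}$ almost everywhere.

Let $k\le K$ be finite. One of the countably many terms of the union \eqref{eq-union} has positive measure. Apply Proposition \ref{prop-ind} to the corresponding $V_1,\dots,V_k$, and take a finite open cover $\mathcal U$ none of whose members meets two of these sets. Each member of $\bigvee_{j=1}^ng_j^{-1}\mathcal U$ meets at most one of the $k^n$ nonempty sets in \eqref{eq-ind}. Therefore $N(\bigvee_{j=1}^ng_j^{-1}\mathcal U)\ge k^n$, and $h^*_{top}(X,G)\ge\log k$. Taking the supremum over $k$ completes the proof.
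\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{s-main}
Only an upper bound for $h^*_\mu$ is needed. It holds because isometries preserve the mesh of a partition, that is, the largest diameter of its members.

\begin{lem}\label{lem-ent}
For every invariant measure $\mu$ on $X$ and finite Borel partition $\alpha$ of $X$,
$$h^*_\mu(G,\alpha)\le c:=\int_YH_{\mu_y}(\alpha)\,d\nu(y).$$
\end{lem}
\begin{proof}
Put $f_A(y)=\mu_y(A)$ for $A\in\alpha$. For a finite Borel partition $\xi$ of $Y$,
$$H_\mu(\alpha|\pi^{-1}\xi)=\sum_{A\in\alpha}\int_Y\eta\big(\mathbb E_\nu(f_A|\xi)\big)\,d\nu.$$
As the mesh of $\xi$ tends to $0$, we have $\mathbb E_\nu(f|\xi)\to f$ in $L^1(\nu)$ for continuous $f$, and hence by approximation for every $f\in L^1(\nu)$. Since $\eta$ is uniformly continuous on $[0,1]$, it follows that $H_\mu(\alpha|\pi^{-1}\xi)\to c$.

Given $\epsilon>0$, choose $\delta>0$ such that $H_\mu(\alpha|\pi^{-1}\xi)\le c+\epsilon$ whenever $\xi$ has mesh less than $\delta$, and fix one such $\xi$. Every $g\xi$ has the same mesh as $\xi$. So for any $g_1,\dots,g_n\in G$,
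\begin{align*}
H_\mu\Big(\bigvee_{j=1}^ng_j^{-1}\alpha\Big)
&\le H_\nu(\xi)+\sum_{j=1}^nH_\mu(g_j^{-1}\alpha|\pi^{-1}\xi)\\
&=H_\nu(\xi)+\sum_{j=1}^nH_\mu(\alpha|\pi^{-1}(g_j\xi))\le H_\nu(\xi)+n(c+\epsilon).
\end{align*}
Hence $h^*_\mu(G,\alpha)\le c+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If there is no invariant measure, there is nothing to prove. Otherwise let $K$ be as in Theorem \ref{thm-fiber}. Take distinct ergodic measures $\mu_1,\dots,\mu_r$, pairwise disjoint Borel sets $B_i$ with $\mu_i(B_i)=1$, and arbitrary finite Borel partitions $\alpha_1,\dots,\alpha_r$ of $X$. Put
$$n_i(y)=|\{A\in\alpha_i:(\mu_i)_y(A)>0\}|.$$
For $\nu$-a.e. $y$ the measure $(\mu_i)_y$ is concentrated on $B_i\cap\pi^{-1}(y)$, so $n_i(y)\le|B_i\cap\pi^{-1}(y)|$. Hence $\sum_in_i\le K$ almost everywhere. Since $H_{(\mu_i)_y}(\alpha_i)\le\log n_i(y)$, Lemma \ref{lem-ent} and Jensen's inequality give
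$$\sum_{i=1}^re^{h^*_{\mu_i}(G,\alpha_i)}\le\sum_{i=1}^r\exp\Big(\int_Y\log n_i\,d\nu\Big)\le\int_Y\sum_{i=1}^rn_i\,d\nu\le K.$$
Take the supremum over the partitions, and then over finite sets of ergodic measures. Together with Theorem \ref{thm-fiber} this yields
\[\sum_{\mu\in\mathcal M^e(X,G)}e^{h^*_\mu(X,G)}\le K\le e^{h^*_{top}(X,G)}.\qedhere\]
\end{proof}

\section{Proof of Corollary \ref{cor-it}}\label{s-it}
Here we use one result of Kerr and Li \cite[Proposition 6.4]{KL}: if a tuple $(C_1,\dots,C_k)$ of closed sets has an infinite independence set, then $C_1\times\cdots\times C_k$ contains a point all of whose product neighborhoods have infinite independence sets.

\begin{proof}[Proof of Corollary \ref{cor-it}]
Suppose $K\ge k$. By \eqref{eq-union} and Proposition \ref{prop-ind}, there are open sets $V_1,\dots,V_k$ with pairwise disjoint closures and a sequence $(g_n)$ satisfying \eqref{eq-ind}. The $g_n$ are distinct, because $V_1\cap V_2=\emptyset$. They form an infinite independence set, so $\overline{V_1}\times\cdots\times\overline{V_k}$ contains an essential $k$-IT-tuple, a contradiction. Thus $K\le k-1$. Each term of the sum in \eqref{eq-main} is at least $1$, so Theorem \ref{thm-main} gives $|\mathcal M^e(X,G)|\le k-1$.

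Finally, let $q=\min_y|\pi^{-1}(y)|\le K$. The set $Y_0=\{y:|\pi^{-1}(y)|=q\}$ is nonempty and invariant, hence dense. It is the intersection over $n\in\mathbb N$ of the open sets
$$\{y\in Y:\pi^{-1}(y)\text{ is covered by $q$ open balls of radius }1/n\}.$$
Therefore $Y_0$ is residual.
\end{proof}

\end{document}
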